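\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\FP}{\ensuremath{(F_p^{\mathrm{nc}})}}

\begin{document}

\title[Fixed points in noncommutative $L^p$-spaces]{Fixed points of Kazhdan Lie groups in noncommutative $L^p$-spaces}
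\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le p\le 2$. We show that a connected Lie group has Kazhdan's property (T) precisely when each of its continuous affine isometric actions on the $L^p$-space of an arbitrary von Neumann algebra has a fixed point, and we deduce corresponding results for lattices. The main new cases are $Sp(n,1)$ and $F_4^{-20}$. By means of the crossed product we convert an action on a Haagerup $L^p$-space into an action on a nonpositively curved cone of positive operators, where a fixed point is found by heat flow. The same conversion shows that \.Zuk's condition $\lambda_1>1/2$ forces fixed points in all of these spaces, preduals included.
\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries}

For noncommutative integration we rely on \cite{Tp} and \cite{FK}, and for property (T) on \cite{BHV}. If $\N$ is a von Neumann algebra with a faithful normal semifinite trace $\tau$, then $\widetilde{\N}$ is the algebra of $\tau$-measurable operators and $\mu_t(x)$ is the generalised singular value function of $x\in\widetilde{\N}$. Continuous functional calculus preserves convergence in measure \cite{Ti}. The algebra $M_2(\N)$ carries the trace $\tau\otimes\mathrm{Tr}$, again written $\tau$.

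For an arbitrary von Neumann algebra $\M$, the Haagerup space $L^p(\M)$ is a subspace of $\widetilde{\A}$, where $\A=\M\rtimes\R$ is the crossed product by a modular group. Its norm is visible in the singular values:
\begin{equation}\label{eq:mu}
\mu_t(x)=t^{-1/p}\|x\|_p,\qquad x\in L^p(\M),\ t>0.
\end{equation}
The group $\Aut(\M)$ acts canonically on $\A$, preserving both the trace and the subspaces $L^p(\M)$; see \cite{HS}.

\begin{definition}
A topological group has property \FP{} if, for every von Neumann algebra $\M$, each of its continuous actions on $L^p(\M)$ by complex affine isometries has a fixed point.
\end{definition}

For $1\le p<\infty$ it is enough that the orbits be bounded. This follows from uniform convexity if $p>1$, and is the theorem of Bader, Gelander and Monod \cite{BGM} if $p=1$.

When only commutative algebras are admitted and $1\le p\le 2$, this property is equivalent to (T) for second countable locally compact groups \cite{BFGM,BGM}. The proof uses that $\|x-y\|_p^p$ is a kernel of negative type, which is already false for the Schatten classes. In the noncommutative setting Olivier \cite{Ol} showed that (T) gives a spectral gap on $L^p(\M)$, and that higher rank groups and their lattices have \FP{} for $1<p<\infty$. Marrakchi and de la Salle \cite{MS} treated state preserving actions for $p>2$, and the perturbation argument of Fisher and Margulis (see \cite{BFGM}) covers $p$ close to $2$. As far as we know, the question of whether (T) implies \FP{} for $1\le p<2$ has remained open even for Lie groups. The obstacle is rank one. The groups $Sp(n,1)$ and $F_4^{-20}$ act properly on $L^p$ for large $p$ \cite{CTV}, so no argument valid for all uniformly convex spaces can apply to them. We answer the question for all connected Lie groups in Theorem \ref{thm:main}. Lattices and \.Zuk's criterion are dealt with in Corollary \ref{cor:lattice} and Theorem \ref{thm:zuk}.

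Our substitute for a Hilbert space is the following cone. Let $GL^2(\N)$ be the set of invertible $u\in\widetilde{\N}$ for which $\ell(u)=\|\log|u|\|_2$ is finite, and let $\cP(\N)$ be the set of its positive elements. Bowen, Hayes and Lin \cite{BHL} proved that $GL^2(\N)$ is a group and that
$$d(x,y)=\|\log(x^{-1/2}yx^{-1/2})\|_2$$
makes $\cP(\N)$ a complete CAT(0) space, on which $GL^2(\N)$ acts isometrically by $x\mapsto uxu^*$. The geodesics from $1$ are the curves $e^{sv}$ with $v\in L^2(\N,\tau)_{sa}$. (Each of these assertions involves countably many operators, so separability plays no role.) We have $d(uu^*,vv^*)=2\ell(u^{-1}v)$, and hence $\ell$ is subadditive. For $y\in\widetilde{\N}$ put
$$U(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad \tn{y}=\ell(U(y)).$$
Since $U(y+y')=U(y)U(y')$, the quantity $\tn{\cdot}$ is subadditive as well.

\begin{lemma}\label{lem:cone}
\begin{enumerate}
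\item For $v,w\in L^2(\N,\tau)_{sa}$ we have $\|v-w\|_2\le d(e^v,e^w)$, and the right derivative of $s\mapsto d(e^v,e^{sw})^2$ at $0$ is $-2\tau(vw)$.
\item If $u\in GL^2(M_2(\N))$ is upper triangular with invertible diagonal entries $u_1,u_2$, then $\ell(u_i)\le\ell(u)$.
\item $\tn{y}^2=2\int_0^\infty\arcsinh^2(\mu_t(y)/2)\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By convexity of the metric, $s^{-1}d(e^{sv},e^{sw})$ decreases as $s\downarrow0$. Its limit is $\|v-w\|_2$. For bounded $v,w$ this follows by expanding in power series. The general case follows because $d(e^{sv},e^{sv'})=s\|v-v'\|_2$ for every spectral truncation $v'$ of $v$. So the inequality holds, and Alexandrov angles at $1$ agree with Hilbert space angles. The derivative is then given by the first variation formula \cite[II.3.6]{BH}.

(2) The operators $u_i^{\pm1}$ are compressions of $u^{\pm1}$, and
$$\ell(u)^2=\int_0^\infty\log_+^2\mu_t(u)\,dt+\int_0^\infty\log_+^2\mu_t(u^{-1})\,dt.$$

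(3) The polar decomposition and the spectral theorem reduce the claim to a scalar $y\ge0$. The singular values of $U(y)$ are then $\exp(\pm\arcsinh(y/2))$.
\end{proof}

Suppose a group $G$ acts on $\N$ by trace preserving automorphisms $\alpha_g$. Let $b:G\to\widetilde{\N}$ be a cocycle, meaning that $b(gg')=b(g)+\alpha_g(b(g'))$, and assume that every $\tn{b(g)}$ is finite. Then $G$ acts isometrically on $\cP(M_2(\N))$ by
\begin{equation}\label{eq:action}
g\cdot x=U(b(g))\,\alpha_g(x)\,U(b(g))^*,\qquad\text{and}\qquad d(1,g\cdot 1)=2\tn{b(g)}.
\end{equation}

\section{The semifinite case}

In this section $G$ is $Sp(n,1)$ with $n\ge2$, or $F_4^{-20}$. Let $X=G/K$ be its symmetric space, with base point $o$, and put $|g|=d_X(o,go)$. We fix a transvection $a$ along a geodesic through $o$ with $|a|=1$, and $k_0\in K$ with $k_0ak_0^{-1}=a^{-1}$.

We also fix a semifinite algebra $(\A,\tau)$, an action $\alpha$ of $G$ on it by trace preserving automorphisms, and a cocycle $b:G\to\widetilde{\A}$. We assume that $b$ is continuous in measure, vanishes on $K$, and satisfies $\tn{b(g)}<\infty$. Our aim is to find a fixed point for \eqref{eq:action} under a regularity hypothesis, which will be verified for $L^p$-cocycles in the next section.

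No continuity is required of $\alpha$. We call a vector \emph{continuous} if its orbit map is continuous. The continuous vectors of $L^2(\A,\tau)$ carry a continuous unitary representation. If $\xi$ is a continuous vector orthogonal to the invariant ones, and $P_K$ denotes averaging over $K$, then property (T) gives
\begin{equation}\label{eq:T}
\|\xi\|_2\le C\sup_{|g|\le1}\|\alpha_g\xi-\xi\|_2,\qquad \|P_K\alpha_aP_K\xi\|_2\le\lambda\|\xi\|_2 ,
\end{equation}
where $C$ and $\lambda<1$ depend only on $G$. For the second inequality, note that a unit vector with $\|P_K\alpha_aP_K\xi\|_2$ close to $1$ is almost fixed by the compact generating set $K\cup a^{-1}Ka$.

We begin by showing that orbits grow sublinearly, uniformly in the base point. Let $k_1,k_2,\dots$ be independent Haar distributed elements of $K$, and put $g_N=k_1ak_2a\cdots k_Na$.

\begin{lemma}\label{lem:slow}
Let $x=U(s)\diag(y_1,y_2)U(s)^*$, where $y_i\in\cP(\A)$ and $\tn{s}<\infty$. If $d(x,g\cdot x)\le\delta|g|$ for all $g$, then
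$$\E\, d(x,g_N\cdot x)^2\le C\delta^2N(1+\log N)^2,$$
where $C$ depends only on $G$.
\end{lemma}

\begin{proof}
Put $t=U(s)\diag(y_1^{1/2},y_2^{1/2})$. The matrix $t^{-1}U(b(g))\alpha_g(t)$ is upper triangular with diagonal entries $y_i^{-1/2}\alpha_g(y_i^{1/2})$. By Lemma \ref{lem:cone}(2),
$$d(y_i,\alpha_gy_i)\le d(x,g\cdot x)\le\delta|g|.$$
The $\alpha$-fixed points of $\cP(\A)$ form a closed convex set containing $1$. Let $z_i$ be the point of this set nearest to $y_i$, and let $v_i=\log(z_i^{-1/2}y_iz_i^{-1/2})$. By Lemma \ref{lem:cone}(1), $v_i$ is orthogonal to the invariant vectors and $\|\alpha_gv_i-v_i\|_2\le\delta|g|$. So \eqref{eq:T} gives $d(y_i,z_i)=\|v_i\|_2\le C\delta$. The point $x'=U(s)\diag(z_1,z_2)U(s)^*$ is therefore within $C\delta$ of $x$. Moreover
$$d(x',g\cdot x')=2\tn{c(g)},\qquad\text{where}\quad c(g)=z_1^{-1/2}\bigl(b(g)+\alpha_g(s)-s\bigr)z_2^{1/2}.$$
In particular $y=c(a)$ satisfies $\tn{y}\le C\delta$, and it remains to estimate $\tn{c(g_N)}$.

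The map $c$ is a cocycle. It vanishes on $K$, because $K$ fixes $x$ and hence $s=x_{12}y_2^{-1}$. Consequently
$$c(g_N)=\sum_{j=1}^N\alpha_{g_{j-1}k_j}(y),\qquad \alpha_{ak_0}(y)=\alpha_a(c(a^{-1}))=-y.$$
Convergence for $d$ implies convergence in measure. The $\alpha$-orbit maps of $x$ and $y_2^{-1}$ are thus continuous in measure, and so are those of $s$ and $y$.

Write $y=y'+y''$ with $y'=y\max(1,|y|)^{-1}$, and split $c(g_N)=S'+S''$ accordingly. By Lemma \ref{lem:cone}(3) we have $\|y'\|_2\le C\tn{y}$. The orbit map of $y'$ is continuous in measure and has constant $L^2$-norm, so $y'$ is a continuous vector \cite[Theorem 3.7]{FK}. It is orthogonal to the invariant vectors since $\alpha_{ak_0}y'=-y'$. For $i<j$, \eqref{eq:T} now yields
$$\bigl|\E\langle\alpha_{g_{i-1}k_i}y',\alpha_{g_{j-1}k_j}y'\rangle\bigr|=\bigl|\langle y',(\alpha_aP_K)^{j-i}y'\rangle\bigr|\le\lambda^{j-i-1}\|y'\|_2^2 .$$
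Hence $\E\tn{S'}^2\le\E\|S'\|_2^2\le CN\tn{y}^2$.

For the other part, $\mu_{Nt}(S'')\le N\mu_t(y'')=N(\mu_t(y)-1)_+$. Using $\arcsinh(Nr)\le\log N+\arcsinh r$ we get
$$\tn{S''}^2\le 2N\int_{\{\mu_t(y)>1\}}\bigl(\log N+\arcsinh(\mu_t(y)/2)\bigr)^2dt\le CN(1+\log N)^2\tn{y}^2 .$$
The lemma follows by subadditivity.
\end{proof}

In order to differentiate we pass to bounded operators. Let $\cI$ be the Banach algebra $M_2(\A)\cap L^2(M_2(\A),\tau)$ with norm $\|\cdot\|_\infty+\|\cdot\|_2$. Let $\cP_\infty$ be the open subset of $1+\cI_{sa}$ consisting of the positive elements with bounded inverse.

\begin{definition}\label{def:tame}
The cocycle $b$ is \emph{tame} if there is a diagonal $K$-invariant $\Psi\in\cP(M_2(\A))$ such that, with $u(g)=\Psi^{-1}U(b(g))\alpha_g(\Psi)$, the formula $F_0(go)=u(g)u(g)^*$ defines a smooth map $F_0:X\to\cP_\infty$.
\end{definition}

Assume from now on that $b$ is tame. Then $\|u(g)^{\pm1}\|_\infty$ is locally bounded and submultiplicative, and so grows at most exponentially in $|g|$. We call a map $F$ on $X$ \emph{equivariant} if
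$$F(gx)=u(g)\alpha_g(F(x))u(g)^*.$$
For $F$ with values in $\cP_\infty$, this says that $\Psi F\Psi$ is equivariant for \eqref{eq:action}. The map $F_0$ is an example.

Given a smooth equivariant $F:X\to\cP_\infty$, we set
$$\varphi=\tfrac12F^{-1}dF,\qquad D=\nabla+[\varphi,\cdot\,],\qquad H=D\varphi,\qquad \sigma=\sum_iH(e_i,e_i).$$
Here $\nabla$ is the Levi-Civita connection on $\cI$-valued tensors and $(e_i)$ is an orthonormal frame. We abbreviate $\varphi(e_i)$ to $\varphi_i$, and write $z^\dagger=F^{-1}z^*F$ and $\|z\|^2=\tau(z^\dagger z)$. Conjugation by $F^{1/2}$ turns these into the usual adjoint and $L^2$-norm. Direct differentiation shows that $\varphi^\dagger=\varphi$, that $D$ commutes with $\dagger$, and that $D$ is compatible with the form $\tau(zz')$. The Maurer--Cartan equation $d\varphi+2\varphi\wedge\varphi=0$ shows that $H$ is symmetric and that $d+\varphi$ has curvature $-\varphi\wedge\varphi$. With $R$ the curvature tensor of $X$, it follows that
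\begin{equation}\label{eq:ricci}
(D_\xi H)(\eta,\zeta)-(D_\eta H)(\xi,\zeta)=-[[\varphi(\xi),\varphi(\eta)],\varphi(\zeta)]-\varphi(R(\xi,\eta)\zeta).
\end{equation}

Traces of products of these tensors are $G$-invariant, and $G$ is transitive on unit tangent vectors. Hence $\tau(\varphi(\xi)\varphi(\eta))=\nu^2\langle\xi,\eta\rangle$ for a constant $\nu\ge0$, and $F$ multiplies the lengths of curves by $2\nu$. The tensor $\tau(H(\xi,\eta)\varphi(\zeta))$ is then symmetric in $\xi,\eta$ and antisymmetric in $\eta,\zeta$. Therefore
\begin{equation}\label{eq:normal}
\tau(H(\xi,\eta)\varphi(\zeta))=0 .
\end{equation}

The first inequality below is a quantitative form of Corlette's vanishing theorem \cite{Co2}. We prove it by averaging over complex planes of zero curvature, in the manner of Mok, Siu and Yeung \cite{MSY}. For earlier uses of such formulae with infinite dimensional targets, see \cite{FH}.

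\begin{proposition}\label{prop:gap}
Every smooth equivariant $F:X\to\cP_\infty$ satisfies $\|H\|\le C\|\sigma\|$ and $\nu\le C\|\sigma\|$, where $C$ depends only on $G$.
\end{proposition}

\begin{proof}
Identify $T=T_oX$ with $\mathbb K^n$, where either $\mathbb K=\mathbb H$, or $\mathbb K=\mathbb O$ and $n=2$. Let $L_1,\dots,L_n$ be the coordinate lines and $d_0=\dim_\R\mathbb K$. The subspace $\C\oplus\C$ of $L_1\oplus L_2$ is tangent to a totally geodesic complex hyperbolic plane. Choose unit vectors $\xi\in L_1\otimes\C$ and $\eta\in L_2\otimes\C$ of type $(1,0)$ for this plane. As the plane is K\"ahler, $\langle R(\xi,\eta)\bar\eta,\bar\xi\rangle=0$, all tensors being extended complex multilinearly.

Take $\zeta=\bar\eta$ in \eqref{eq:ricci}, multiply by $\varphi(\bar\xi)$ and apply $\tau$. Using the derivative of \eqref{eq:normal} on the left hand side, we obtain
\begin{equation}\label{eq:gauss}
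\|H(\xi,\bar\eta)\|^2-\tau\bigl(H(\xi,\bar\xi)H(\eta,\bar\eta)\bigr)=-\|[\varphi(\xi),\varphi(\eta)]\|^2\le0 .
\end{equation}
The same holds for the pair $k\xi,k\eta$, for any $k\in K$.

Let $K'\subset K$ be the subgroup preserving $L_1$ and $L_2$. The traceless symmetric squares of $L_1$ and $L_2$ have no $K'$-fixed vectors and no common constituent. For $\mathbb H$ one sees this from the copies of $Sp(1)$ acting on each line separately. For $\mathbb O$ they are inequivalent irreducible $35$-dimensional representations of $Spin(8)$. So if $t_i(k)$ is the trace of $H$ on $kL_i$, then averaging first over $K'$ gives
$$\int_K\tau\bigl(H(k\xi,k\bar\xi)H(k\eta,k\bar\eta)\bigr)\,dk=d_0^{-2}\int_K\tau(t_1t_2)\,dk.$$
Now $\sum_it_i=\sigma$, and the pairs $(L_i,L_j)$ with $i\ne j$ are all conjugate under $K$. Hence \eqref{eq:gauss} gives
\begin{equation}\label{eq:average}
\|\sigma\|^2\ge n\int_K\|t_1(k)\|^2dk+n(n-1)d_0^2\int_K\|H(k\xi,k\bar\eta)\|^2dk .
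\end{equation}

Let $W\subset S^2T_\C$ be the span of the orthogonal projections onto the lines $kL_1$. We use the standard decomposition of $S^2T_\C$.
\begin{itemize}
\item For $\mathbb H$ we have $T_\C=\C^{2n}\otimes\C^2$ and $W=\Lambda^2\C^{2n}\otimes\Lambda^2\C^2$, with irreducible complement $S^2\C^{2n}\otimes S^2\C^2$.
\item For $\mathbb O$ the space $W$ is spanned by the identity and the Clifford multiplications by vectors of $\C^9$, with irreducible complement $\Lambda^4\C^9$.
\end{itemize}
In both cases the nonzero elements of $W$ have rank at least $4$, whereas the symmetric product $\xi\cdot\bar\eta$ has rank $2$. So $W$ and the translates of $\xi\cdot\bar\eta$ span $S^2T_\C$. The right hand side of \eqref{eq:average} is thus a positive definite quadratic form in $H$, and $\|H\|\le C\|\sigma\|$.

Next let $\gamma(r)$ be the image under $F$ of a unit speed geodesic from $o$. The function $f(r)=\frac12d(\gamma(0),\gamma(r))^2$ is smooth. Along the curve, $\gamma'=2\gamma\varphi$ and $\gamma''=\gamma(4\varphi^2+2H)$, where $\varphi$ and $H$ are evaluated on the unit tangent vector. So $\gamma(r+s)$ lies within $\|H\|s^2+o(s^2)$ of the geodesic $s\mapsto\gamma(r)e^{2s\varphi}$, whose speed is $2\nu$. The CAT(0) inequality along this geodesic gives
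$$f''(r)\ge4\nu^2-2\|H\|\,d(\gamma(0),\gamma(r))\ge4\nu^2-4\nu\|H\|r.$$
The point $x=\Psi F(o)\Psi$ therefore satisfies
\begin{equation}\label{eq:fast}
d(x,g\cdot x)^2\ge4\nu^2|g|^2-\tfrac43\nu\|H\|\,|g|^3 .
\end{equation}

Gaussian elimination applied to $F(o)$ shows that $x$ has the form required in Lemma \ref{lem:slow}, and we may take $\delta=2\nu$ there. The mean of a Busemann function of $X$ over a unit sphere exceeds its value at the centre by a constant $\varepsilon>0$. Hence $\E|g_N|\ge\varepsilon N$, while $|g_N|\le N$. Comparing \eqref{eq:fast} with Lemma \ref{lem:slow} yields
$$4\varepsilon^2\nu^2N^2-\tfrac43\nu\|H\|N^3\le C\nu^2N(1+\log N)^2 .$$
A sufficiently large $N$, depending only on $G$, gives $\nu\le C\|H\|$.
\end{proof}

We now deform $F_0$ by the heat flow of Eells and Sampson \cite{ES}, as in Corlette's construction of harmonic metrics \cite{Co1}. There is no compactness available, so we shall control the flow in operator norm.

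\begin{proposition}\label{prop:flow}
There are equivariant maps $F_t:X\to\cP_\infty$ for $t>0$, smooth jointly in time and space, such that $\partial_tF=2F\sigma$.
\end{proposition}

\begin{proof}
The equation reads $\partial_tF=\Delta F-B(F)$, where $B(F)=\sum_i(\partial_iF)F^{-1}(\partial_iF)$. For $k=0,1$ let $\mathcal C^k$ be the Banach space of equivariant $C^k$ maps $X\to\cI_{sa}$, normed by the $k$-jet at $o$. Such maps grow at most exponentially. The Gaussian bounds for the heat kernel and its gradient therefore show that $e^{t\Delta}$ maps $\mathcal C^0$ to $\mathcal C^1$, with norm $O(t^{-1/2})$ on bounded time intervals. The map $B$ is locally Lipschitz from the open set of $\cP_\infty$-valued maps in $F_0+\mathcal C^1$ to $\mathcal C^0$. By the contraction principle, the equation
$$F_t=F_0+\int_0^te^{(t-s)\Delta}\bigl(\Delta F_0-B(F_s)\bigr)\,ds$$
has a solution on a maximal interval $[0,t_*)$. If $t_*<\infty$, then $F_t(o)^{\pm1}-1$ and $dF_t(o)$ cannot all remain bounded in $\cI$.

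The solution is smooth for $t>0$. Indeed, the interior H\"older and Schauder estimates for the scalar heat equation apply uniformly to the compositions of $F$ with functionals of norm one. They thus hold in the norm of $\cI$, and the usual bootstrap applies.

Put $D_t=\partial_t+[\sigma,\cdot\,]$, and let $-\kappa$ be the Einstein constant of $X$. The Maurer--Cartan equation in the time direction gives $D_t\varphi=D\sigma$. From \eqref{eq:ricci} and its analogue in the time direction we get
\begin{align*}
D_t\varphi&=\sum_iD_iD_i\varphi-\sum_i[[\varphi,\varphi_i],\varphi_i]+\kappa\varphi,\\
D_t\sigma&=\sum_iD_iD_i\sigma-\sum_i[[\sigma,\varphi_i],\varphi_i].
\end{align*}
Let $q\ge2$ be even, and let $x$ be either $\sigma$ or $\varphi(\xi)$, where $\xi$ is a unit vector field parallel along the geodesics from $o$. The form
$$Q(z)=\sum_{j+l=q-2}\tau(x^jzx^lz^\dagger)$$
is nonnegative. This is because left and right multiplication by $x$ are commuting selfadjoint operators, and $\sum_{j+l=q-2}r^js^l\ge0$ on $\R^2$. Since $\tau(x^q)$ is constant on $X$, at $o$ we have
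$$\tau(x^{q-1}D_iD_ix)=-Q(D_ix)\le0,\qquad \tau(x^{q-1}[[x,\varphi_i],\varphi_i])=Q([\varphi_i,x])\ge0 .$$
It follows that $\partial_t\tau(x^q)\le q\kappa\,\tau(x^q)$. For $0<t_0\le t<t_*$, the norm $\|F^{1/2}xF^{-1/2}\|_q$ is therefore at most $e^{\kappa(t-t_0)}$ times its value at $t_0$.

Suppose that $t_*<\infty$. Taking $q=2$ and letting $q\to\infty$, we see that $F^{-1/2}(\partial_tF)F^{-1/2}$ and $F^{-1/2}(dF)F^{-1/2}$ remain bounded in $\cI$ at $o$. The first bound gives $-cF\le\partial_tF\le cF$ for some $c$, so $F_t(o)^{\pm1}$ remains bounded in operator norm. Then $F_t(o)^{\pm1}-1$ and $dF_t(o)$ remain bounded in $\cI$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:semifinite}
If $b$ is tame, then the action \eqref{eq:action} has a fixed point. In particular $\sup_g\tn{b(g)}<\infty$.
\end{theorem}

\begin{proof}
Along the flow, the derivative of \eqref{eq:normal} gives
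$$(\dim X)\,\partial_t(\nu^2)=2\sum_i\tau(\varphi_iD_i\sigma)=-2\|\sigma\|^2 .$$
If $\nu$ vanishes at some time, we have a fixed point. Otherwise Proposition \ref{prop:gap} shows that $\nu$ decays exponentially and that $\|\sigma\|\le-C\,\partial_t\nu$. The curve $x_t=\Psi F_t(o)\Psi$, $t\ge1$, has speed $2\|\sigma\|$, and hence finite length. Its limit is fixed, since $d(x_t,g\cdot x_t)\le2\nu|g|\to0$.
\end{proof}

\section{Actions on Haagerup $L^p$-spaces}

From here on $\M$ is an arbitrary von Neumann algebra and $\A$ is its crossed product. In this section $1\le p<2$. Substituting \eqref{eq:mu} in Lemma \ref{lem:cone}(3) gives
\begin{equation}\label{eq:key}
\tn{x}^2=c_p\|x\|_p^p\quad(x\in L^p(\M)),\qquad c_p=2\int_0^\infty\arcsinh^2(t^{-1/p}/2)\,dt .
\end{equation}
The constant $c_p$ is finite exactly because $p<2$. So a cocycle in $L^p(\M)$, for an action by automorphisms, is bounded if and only if the action \eqref{eq:action} on $\cP(M_2(\A))$ has bounded orbits. A doubling argument shows that actions by automorphisms are all we need consider.

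\begin{lemma}\label{lem:reduce}
A topological group $G$ has \FP{} provided that, for every $\M$ and every homomorphism $\alpha:G\to\Aut(\M)$, each continuous cocycle $b:G\to L^p(\M)_{sa}$ is bounded.
\end{lemma}

\begin{proof}
By Kadison \cite{Ka}, the surjective linear isometries of $\M$ are the maps $\Phi=wJ$, with $w$ unitary and $J$ a Jordan automorphism. Those of $L^p(\M)$ are the corresponding maps $T_\Phi:\omega^{1/p}\mapsto w(\omega\circ J^{-1})^{1/p}$, where $\omega\in\M_*^+$. For $p=1$ this follows by duality, and for $p>1$ it is Sherman's theorem \cite{She}. The polar decomposition shows that $T_\Phi$ determines $\Phi$.

Let $1-e$ be the largest central projection with $(1-e)\M$ abelian. Put $\N=\M\oplus(e\M)^{\op}$ and
$$\iota(x)=x\oplus(ex)^{\op},\qquad j(x)=\begin{pmatrix}0&\iota(x)\\ \iota(x)^*&0\end{pmatrix}.$$
Since $\iota(x)\iota(y)-\iota(yx)=[x,y]\oplus0$, the set $\iota(\M)$ generates $\N$, and hence $j(\M)$ generates $M_2(\N)$.

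Given $\Phi=wJ$, choose a central projection $z\ge1-e$ such that $J$ is multiplicative on $z\M$ and antimultiplicative on $z^\perp\M$. Then
$$\widehat J(x\oplus y^{\op})=J(zx+z^\perp y)\oplus J(zy+z^\perp x)^{\op}$$
is an automorphism of $\N$ with $\widehat J\iota=\iota J$. Also $\iota(wx)=(w\oplus1)\iota(x)(1\oplus(ew)^{\op})$. So applying $\widehat J$ entrywise and conjugating by a diagonal unitary gives an automorphism $\alpha_\Phi$ of $M_2(\N)$ with $\alpha_\Phi j=j\Phi$. This relation determines $\alpha_\Phi$, so $\Phi\mapsto\alpha_\Phi$ is a homomorphism.

The same formula for $j$ defines a real linear isomorphic embedding of $L^p(\M)$ in $L^p(M_2(\N))_{sa}$, and $\alpha_\Phi j=jT_\Phi$. Thus $T_\Phi\mapsto\alpha_\Phi$ is a homomorphism too, and $j$ carries the cocycle of any continuous affine isometric action to a cocycle of the stated kind. If the latter is bounded, the action has bounded orbits and hence a fixed point.
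\end{proof}

\begin{theorem}\label{thm:rankone}
The groups $Sp(n,1)$, $n\ge2$, and $F_4^{-20}$ have \FP{} for $1\le p<2$.
\end{theorem}

\begin{proof}
Let $\alpha$ and $b$ be as in Lemma \ref{lem:reduce}. By Theorem \ref{thm:semifinite} and \eqref{eq:key}, it suffices to make $b$ tame by a change of origin in $L^p(\M)_{sa}$.

Fix a left $K$-invariant $f\in C_c^\infty(G)$ with $f\ge0$ and $\int f=1$. Moving the origin to $\int f(g)b(g)\,dg$ produces a smooth cocycle $b_0$ vanishing on $K$. Let $\beta_0$ be its differential at the identity. The values of $\beta_0$ are continuous vectors, since $\alpha_g\beta_0(Z)$ is the derivative of $b_0$ at $g$ along $Z\in\mathfrak g$. Repeat the change of origin once more, and call the resulting cocycle $b$. Its differential is
$$\beta(Z)=\int_Gf(g)\,\alpha_g\bigl(\beta_0(\mathrm{Ad}(g^{-1})Z)\bigr)\,dg=\sum_i\int_Gf_{Z,i}(g)\,\alpha_g(\beta_0(Z_i))\,dg,$$
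where $(Z_i)$ is a basis of $\mathfrak g$ and $f_{Z,i}\in C_c^\infty(G)$.

Let $w=f*e^{-r|\cdot|}$, with $r$ so large that $w$ is integrable. Put
$$h_0=\sum_i|\beta_0(Z_i)|,\qquad h=\int_Gw(g)\,\alpha_g(h_0)\,dg .$$
Then $h$ is a $K$-invariant positive element of $L^p(\M)$. Let $E_h$ be the Banach space of $x\in L^p(\M)_{sa}$ with $-ch\le x\le ch$ for some $c$, normed by the least such $c$. Let $E_w$ be the analogous space of continuous real functions on $G$ dominated by $w$.

Both $w$ and the real functions in $C_c^\infty(G)$ are smooth vectors for left translation on $E_w$. Moreover, if $x$ is a continuous vector with $-h_0\le x\le h_0$, then $\phi\mapsto\int\phi(g)\alpha_g(x)\,dg$ is an equivariant contraction from $E_w$ to $E_h$. Hence $g\mapsto\alpha_g(h)$ and $g\mapsto\alpha_g(\beta(Z))$ are smooth maps into $E_h$. Integrating the latter shows that $b$ is also a smooth map into $E_h$.

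Now let $\psi=(1+h)^{1/2}$. By \eqref{eq:mu} and the inequality $p<2$, both $\log(1+h)$ and $h(1+h)^{-1}$ belong to $L^2(\A,\tau)$. The first fact shows that $\Psi=\diag(\psi,\psi^{-1})$ lies in $\cP(M_2(\A))$. The second shows that $x\mapsto\psi^{-1}x\psi^{-1}$ is bounded from $E_h$ to $\A\cap L^2(\A,\tau)$, since it sends the unit ball into the order interval with endpoints $\pm h(1+h)^{-1}$. So if
$$c(g)=\psi^{-1}b(g)\psi^{-1},\qquad m(g)=\psi^{-1}(1+\alpha_gh)\psi^{-1}=1+\psi^{-1}(\alpha_gh-h)\psi^{-1},$$
then $c$ and $m-1$ are smooth maps into $\A\cap L^2(\A,\tau)$. Each $m(g)$ has a bounded inverse, because $\alpha_{g^{-1}}h\in E_h$ implies that $h$ is dominated by a multiple of $\alpha_gh$. In the notation of Definition \ref{def:tame},
$$u(g)u(g)^*=U(c(g))\diag\bigl(m(g),m(g)^{-1}\bigr)U(c(g))^* .$$
This is a smooth right $K$-invariant map into $\cP_\infty$, so $b$ is tame.
\end{proof}

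\section{Connected Lie groups and their lattices}

The remaining Lie groups need only soft arguments. We use Mautner's lemma in the following form. Let a connected Lie group act continuously by isometries of a metric space, and let $Y\in\mathfrak g$ be such that $\mathrm{ad}\,Y$ is diagonalisable over $\R$. The eigenspaces of $\mathrm{ad}\,Y$ for nonzero eigenvalues generate a subalgebra $\mathfrak g_Y$. It is an ideal, because the remaining eigenspace normalises it. A point $x$ fixed by $a=\exp Y$ is then fixed by $\exp\mathfrak g_Y$. Indeed, if $g$ is the exponential of an eigenvector with nonzero eigenvalue, then $d(gx,x)=d(a^jga^{-j}x,x)$, and this tends to $0$ as $j\to\infty$ or as $j\to-\infty$.

For $p>1$ and finite centre the next statement is due to Olivier \cite{Ol}. We give a variant of the argument of \cite{BFGM,Ol} which also covers $p=1$ and infinite centre.

\begin{proposition}\label{prop:higher}
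A connected Lie group $S$ whose Lie algebra is simple of real rank at least $2$ has \FP{} for $1\le p<2$.
\end{proposition}

\begin{proof}
Let $\alpha$ and $b$ be as in Lemma \ref{lem:reduce}. The Lie algebra of $S$ contains $\mathfrak{sl}_3(\R)$ or $\mathfrak{sp}_4(\R)$. Each of these has a parabolic subalgebra $(\mathfrak{sl}_2(\R)\oplus\R Y)\ltimes V$, where $Y\neq0$ is hyperbolic and $V$ is abelian, isomorphic to $\R^2$ or to $S^2\R^2$. Let $L\to S$ be the homomorphism from the universal cover of $SL_2(\R)$ that integrates this copy of $\mathfrak{sl}_2(\R)$.

A continuous unitary representation of $S$ without invariant vectors has no almost $L$-invariant vectors. To see this, note that by Moore's theorem \cite{Mo} it has no $\exp V$-invariant vectors. The spectral measures of unit vectors therefore define probability measures on the projective space of $V^*$. Almost $L$-invariant vectors would give an $SL_2(\R)$-invariant probability measure there, and none exists \cite[Section 1.4]{BHV}.

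The Mazur map $u|x|\mapsto u|x|^{p/2}$ from $L^p(\M)$ onto $L^2(\M)$ is equivariant, and both it and its inverse are uniformly continuous on bounded sets \cite{Ri}. It follows that there are a compact set $\Omega\subset L$ and a constant $C$ with
$$\operatorname{dist}\bigl(x,L^p(\M)^S\bigr)\le C\sup_{g\in\Omega}\|\alpha_gx-x\|_p$$
for all continuous vectors $x$. Otherwise there would be a bounded, asymptotically $L$-invariant sequence at distance $1$ from $L^p(\M)^S$, and its image would contradict the previous paragraph.

Let $a\in\exp\R Y$. Since $a$ commutes with $L$, we have $(\alpha_g-1)b(a)=(\alpha_a-1)b(g)$ for $g\in L$. So there is an invariant $z$ with $\|b(a)-z\|_p\le C'$, where $C'$ does not depend on $a$. The polar decomposition of $z$ provides an $S$-invariant functional $\zeta$ of norm at most one with $\zeta(z)=\|z\|_p$. Now $\zeta\circ b$ is a continuous homomorphism $S\to\C$, and hence is zero. Thus $\|z\|_p\le C'$ and $\|b(a)\|_p\le2C'$.

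It follows that $\exp\R Y$ has a fixed point for the affine action defined by $b$. By Mautner's lemma and simplicity, $S$ fixes that point, and $b$ is bounded.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a connected Lie group and let $1\le p\le2$. Then $G$ has property (T) if and only if it has \FP{}.
\end{theorem}

\begin{proof}
For $p=2$ this is the Delorme--Guichardet theorem. A group without (T) has an unbounded action on a real Hilbert space. The Gaussian construction embeds that action equivariantly in an action on a commutative $L^p$-space \cite{BFGM}, so \FP{} fails.

Now suppose that $G$ has (T) and acts on $L^p(\M)$ with $p<2$. Let $\mathfrak s_1,\dots,\mathfrak s_r$ be the noncompact simple ideals of a Levi subalgebra. Their adjoint groups are quotients of $G$ and so have (T). Each $\mathfrak s_i$ therefore has real rank at least $2$, or is $\mathfrak{sp}(n,1)$ with $n\ge2$, or is $\mathfrak f_4^{-20}$. By Proposition \ref{prop:higher} and Theorem \ref{thm:rankone}, the corresponding simply connected groups $S_i$ have bounded orbits. Then so does $S_1\times\dots\times S_r$, which consequently fixes a point $x$.

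Choose a hyperbolic $Y\in\mathfrak s_1\oplus\dots\oplus\mathfrak s_r$ with a nonzero component in each factor. By Mautner's lemma, $x$ is fixed by the closed normal subgroup $G_1$ generated by $\exp\mathfrak g_Y$. The ideal $\mathfrak g_Y$ contains every $\mathfrak s_i$, so $G/G_1$ is amenable. As $G/G_1$ also has (T), it is compact. The $G$-orbit of $x$ is thus bounded, and $G$ has a fixed point.
\end{proof}

\begin{corollary}\label{cor:lattice}
Let $\Gamma$ be a cocompact lattice in a connected Lie group, or any lattice in a connected semisimple Lie group with finite centre and no compact factors. For $1\le p\le2$, $\Gamma$ has (T) if and only if it has \FP{}. In that case $H^1(\Gamma,A^*)=0$ for every action of $\Gamma$ on a $C^*$-algebra $A$.
\end{corollary}

\begin{proof}
That \FP{} implies (T) is seen as before. If $\Gamma$ has (T), then so does the ambient group $G$. In the semisimple case, a finite index subgroup of $\Gamma$ is an almost direct product of irreducible lattices. Since only boundedness of orbits is at issue, we may suppose $\Gamma$ irreducible.

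The lattice is then square integrable for a suitable fundamental domain $\mathcal D$. This is clear in the cocompact case, and was proved by Shalom for higher rank in \cite{Sh1} and for $Sp(n,1)$ and $F_4^{-20}$ in \cite{Sh2}. So an action of $\Gamma$ on $L^p(\M)$ may be induced to $G$, as in \cite[Section 8]{BFGM}. That is, $G$ acts continuously and isometrically on the affine space of $\Gamma$-equivariant maps $G\to L^p(\M)$ which are $p$-integrable over $\mathcal D$. This space is $L^p(L^\infty(\mathcal D)\overline\otimes\M)$, so $G$ has a fixed point in it. Such a fixed point is an essentially constant map, and its value is fixed by $\Gamma$.

For the last claim take $p=1$ and $\M=A^{**}$.
\end{proof}

\section{Groups with expanding links}

Let $\Gamma$ be generated by a finite set $S$, and let $\mathcal R$ be a finite family of cyclically reduced words of length three which are trivial in $\Gamma$. The \emph{link} is the multigraph on $S\sqcup S^{-1}$ with edges $\{r^{-1},s\}$, $\{s^{-1},t\}$ and $\{t^{-1},r\}$ for each word $rst$ in $\mathcal R$. Write $\lambda_1$ for the least positive eigenvalue of its normalised Laplacian. \.Zuk \cite{Zu} proved that $\Gamma$ has (T) if the link is connected and $\lambda_1>1/2$.

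De Laat and de la Salle \cite{LS} obtained a criterion which applies to $L^p(\M)$ for $1<p<\infty$, under a stronger spectral hypothesis depending on $p$. In view of \eqref{eq:key}, \.Zuk's own hypothesis suffices for $p\le2$. We need only apply to the cone the argument of Wang \cite{Wa} and of Izeki and Nayatani \cite{IN}, which we recall.

\begin{theorem}\label{thm:zuk}
If the link is connected and $\lambda_1>1/2$, then $\Gamma$ has \FP{} for all $1\le p\le2$.
\end{theorem}

\begin{proof}
We may assume that $p<2$. By Lemma \ref{lem:reduce} and \eqref{eq:key}, it suffices to find a fixed point for an isometric action of $\Gamma$ on $\cP(M_2(\A))$. For $x$ in this cone put
$$\mathcal E(x)=\sum_s\deg(s)\,d(x,s\cdot x)^2,\qquad v_s=\log\bigl(x^{-1/2}(s\cdot x)x^{-1/2}\bigr),$$
where $s$ runs over the vertices of the link. Let $m=\sum_s\deg(s)$ and $\bar v=m^{-1}\sum_s\deg(s)v_s$.

If $rst\in\mathcal R$, then $d(r^{-1}\cdot x,s\cdot x)=d(x,t\cdot x)$. Summing over the edges and using Lemma \ref{lem:cone}(1), we get
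$$\tfrac12\mathcal E(x)=\sum_{\{s,s'\}}d(s\cdot x,s'\cdot x)^2\ge\sum_{\{s,s'\}}\|v_s-v_{s'}\|_2^2\ge\lambda_1\bigl(\mathcal E(x)-m\|\bar v\|_2^2\bigr).$$
Hence $m\|\bar v\|_2^2\ge(1-\frac1{2\lambda_1})\mathcal E(x)$.

Let $x_\epsilon=x^{1/2}e^{\epsilon\bar v}x^{1/2}$, and let $z_s$ be the midpoint of $x$ and $s\cdot x$. Since $s^{-1}\cdot z_s=z_{s^{-1}}$, we have
$$d(x_\epsilon,s\cdot x_\epsilon)^2\le2d(x_\epsilon,z_s)^2+2d(x_\epsilon,z_{s^{-1}})^2,$$
with equality at $\epsilon=0$. As $\deg(s)=\deg(s^{-1})$, Lemma \ref{lem:cone}(1) gives
$$\mathcal E(x_\epsilon)\le\mathcal E(x)-4m\epsilon\|\bar v\|_2^2+o(\epsilon).$$
So wherever $\sqrt{\mathcal E}$ is positive, it decreases in some direction at a rate of at least $2\sqrt{m(1-1/(2\lambda_1))}$ per unit length. The cone is complete, so by Ekeland's variational principle $\mathcal E$ vanishes somewhere.
\end{proof}

In particular, a random group in the triangular model at density greater than $1/3$ \cite{Zu,KK} has \FP{} for all $1\le p\le2$, with probability tending to one.

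\section{Open questions}

Property (T) enters our arguments together with further structure, such as a Bochner formula or an expanding link. We make no claim about arbitrary discrete Kazhdan groups. Nonuniform lattices other than those of Corollary \ref{cor:lattice} are covered by the same induction whenever they are $p$-integrable, but we have not examined this condition in general.

For $p>2$ the constant in \eqref{eq:key} is infinite, and the cone is no longer available. The group $Sp(n,1)$ fails \FP{} for $p>4n+2$ \cite{CTV}. For which $p$ between $2$ and $4n+2$ does it have \FP{}? In particular, is there an exponent at which it has fixed points in all commutative $L^p$-spaces, but not in all noncommutative ones?

\end{document}
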